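\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Harnack inequalities for the Boltzmann equation]{Differential Harnack inequalities for the Boltzmann equation via convexity and rotation averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spatially homogeneous Boltzmann equation for Maxwellian molecules propagates the Li--Yau inequality $\Delta\log f\geq -K$ and Hamilton's matrix inequality $D^2\log f\geq -K\,\mathrm{Id}$. The constant is the same for all times, in every dimension, with or without angular cut-off. This gives sharp and explicit pointwise bounds for the solution and its logarithmic gradient, uniformly in time and in the angular kernel. The same estimates yield a family of Lyapunov functionals and a comparison principle for the convex order. We also show that, among kernels of product form, only the Maxwellian ones propagate the Li--Yau inequality.
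\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
Consider a dilute gas whose state does not depend on position. Its velocity distribution $f_t(v)$, with $v\in\R^n$ and $n\geq2$, obeys
\begin{equation}\label{BE}
\partial_t f=\int_{\R^n}\int_{S^{n-1}}\bigl(f(v')f(v'_*)-f(v)f(v_*)\bigr)\,\Phi(|k|)\,b(\cos\theta)\dd\omega\dd v_*.
\end{equation}
Here $k=v-v_*$, the deviation angle $\theta$ is the angle between $k$ and $\omega$, and $v',v'_*$ are the points $\frac12(v+v_*)\pm\frac12|k|\omega$. The case $\Phi\equiv1$ is that of \emph{Maxwellian molecules}.

It will be convenient to separate $\theta$ from the other angular variables. Throughout the paper
\[
c=\cos(\theta/2)\qquad\text{and}\qquad s=\sin(\theta/2),
\]
and $\mu_k$ is the uniform probability measure on $\{y\in\R^n: y\cdot k=0,\ |y|=|k|\}$. Writing $|k|\omega=k\cos\theta+y\sin\theta$, we have
\begin{equation}\label{coll}
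v'=v_*+c^2k+cs\,y\qquad\text{and}\qquad v'_*=v_*+s^2k-cs\,y.
\end{equation}
Changing $\omega$ to $-\omega$ exchanges $v'$ and $v'_*$, so we may take $0<\theta\leq\pi/2$. The measure $b\dd\omega$ then becomes $\beta(\mathrm d\theta)\,\mu_k(\mathrm dy)$. We allow $\beta$ to be any nonzero positive Borel measure on $(0,\pi/2]$ such that
\begin{equation}\label{beta}
\int\theta^2\,\beta(\mathrm d\theta)<\infty.
\end{equation}
Grad's cut-off corresponds to finite $\beta$, and we do not assume it.

For a test function $\chi$ let
\[
W_\theta\chi(v,v_*)=\frac12\int\bigl(\chi(v')+\chi(v'_*)-\chi(v)-\chi(v_*)\bigr)\,\mu_k(\mathrm dy),\qquad W\chi=\int W_\theta\chi\ \beta(\mathrm d\theta).
\]
The vector $v'-v=v_*-v'_*$ has length $s|k|$ and $\mu_k$-mean $-s^2k$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
|W_\theta\chi|\leq s^2|k|^2\,\|D^2\chi\|_\infty .
\end{equation}
For Maxwellian molecules, a \emph{solution} is a weakly continuous family $(f_t)_{t\geq0}$ of probability measures, with second moments bounded on bounded time intervals, that satisfies the time-integrated form of
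\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int\chi\dd f_t=\iint\Phi(|k|)\,W\chi(v,v_*)\dd f_t(v)\dd f_t(v_*)
\end{equation}
for every $\chi\in C^2(\R^n)$ with bounded second derivatives. See \cite{Ta,TV} for the Cauchy theory. Momentum and energy are conserved, and after a translation we assume that
\begin{equation}\label{norm}
\int v\dd f_t=0\qquad\text{and}\qquad\int|v|^2\dd f_t=nT.
\end{equation}
We identify a measure with its density when it has one. The Maxwellian of temperature $\tau$ is $M_\tau(v)=(2\pi\tau)^{-n/2}e^{-|v|^2/2\tau}$.

\subsection{Differential Harnack inequalities}
The inequalities of Li and Yau \cite{LY} and of Hamilton \cite{Ha} bound $\Delta\log u$ and $D^2\log u$ from below, for positive solutions $u$ of the heat equation. They are equalities for Gaussians, and they control $u$ in relative terms even where it is very small. Versions for linear nonlocal diffusions are given in \cite{WZ}. Our question is whether the Boltzmann equation admits estimates of this kind.

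Pointwise bounds on logarithmic derivatives are a basic input in relative entropy methods for kinetic equations. For the Landau equation with Maxwellian molecules, Carrillo, Feng, Guo, Jabin and Wang \cite{CFGJW} proved that
\[
|\nabla\log f_t|\lesssim1+\sqrt t+|v|\qquad\text{and}\qquad|D^2\log f_t|\lesssim 1+t+|v|^2,
\]
if these bounds and a Gaussian upper bound hold initially. They remark that such estimates are expected for many models with Gaussian equilibria. Their proof uses Bernstein's method and the parabolic maximum principle. Related bounds on finite time intervals appear in \cite{CHL}. For the Boltzmann equation, logarithmic derivative bounds for a range of soft potentials with strong angular singularity appear in \cite[Section 8]{Cum}. Maxwellian lower bounds, with constants that are not sharp, are due to Pulvirenti and Wennberg \cite{PW} with cut-off and to Imbert, Mouhot and Silvestre \cite{IMS} without it.

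Fix $K>0$. We say that a probability measure $f$ satisfies
\begin{equation}\label{H}
D^2\log f\geq-K\,\mathrm{Id}
\end{equation}
if it has a positive density and $\log f+K|v|^2/2$ is convex. For $\ell\in\R^n$ put
\[
\Delta_\ell f=e^{\ell\cdot v}\Delta(e^{-\ell\cdot v}f)=\Delta f-2\ell\cdot\nabla f+|\ell|^2f .
\]
We say that $f$ satisfies
\begin{equation}\label{LY}
\Delta\log f\geq-K
\end{equation}
if $\Delta_\ell f+Kf\geq0$ in the sense of distributions for every $\ell$. For a positive $C^2$ density this is the pointwise inequality, because
\begin{equation}\label{tilt}
\Delta_\ell f=f\,\bigl(\Delta\log f+|\nabla\log f-\ell|^2\bigr).
\end{equation}

\begin{theorem}\label{thm1}
Let $n\geq2$ and $\Phi\equiv1$, let $\beta$ satisfy \eqref{beta}, and let $f_t$ be a solution.
\begin{itemize}
\item[(i)] If $f_0$ satisfies \eqref{H}, then $f_t$ satisfies \eqref{H} for all $t\geq0$.
\item[(ii)] If $f_0$ satisfies \eqref{LY}, then $f_t$ satisfies \eqref{LY} for all $t\geq0$.
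\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In case {\rm(i)}, with the normalization \eqref{norm}, for all $t\geq0$ and almost all $v$ we have
\begin{align}
f_t(v)&\leq\Bigl(\frac K{2\pi}\Bigr)^{n/2}\exp\Bigl(-\frac{|\nabla\log f_t(v)|^2}{2K}\Bigr),\label{c1}\\
f_t(v)&\geq(2\pi T)^{-n/2}\exp\Bigl(-\frac n2(KT-1)-\frac K2|v|^2\Bigr),\label{c2}\\
|\nabla\log f_t(v)|^2&\leq K^2|v|^2+nK\bigl(KT-1+\log(KT)\bigr).\label{c3}
\end{align}
All three are identities for the stationary solution $M_{1/K}$.
\end{corollary}

These constants depend neither on $t$ nor on the angular kernel, and no decay beyond finite energy is required. For instance, $f_0$ may be a multiple of $(1+|v|^2)^{-m}$ with $2m>n+2$.

Two special cases of (i) follow from classical facts. First, the flow commutes with Gaussian convolution \cite{Bo}, so data of the form $M_{1/K}*g$ keep that form and hence satisfy \eqref{H}. Such data are entire functions. Second, if $n=2$ or $b$ is constant, collisions are random linear isometries of $\R^{2n}$, and H\"older's inequality applies. A collision with prescribed deviation angle in $\R^3$ has no such linear description. Lemmas \ref{convex} and \ref{laplace} take its place.

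Theorem \ref{thm1} is a propagation result. We do not prove that \eqref{H} or \eqref{LY} is created from rough data. With cut-off this cannot happen, since $f_t\geq e^{-\lambda t}f_0$, where $\lambda$ is the mass of $\beta$. Nor do we prove an upper bound for $D^2\log f_t$.

\subsection{Lyapunov functionals and comparison}
McKean \cite{McK} showed that the Fisher information decreases for Kac's one-dimensional model, and Villani \cite{Vi} showed the same for Maxwellian molecules in every dimension. This has since been extended to other kernels \cite{GS,ISV}. The Fisher information is the mean of $-\Delta\log f$, while Theorem \ref{thm1}(ii) concerns its supremum. The next result covers the quantities in between, in the spirit of the $L^p$ Aronson--B\'enilan estimates of \cite{BPS}.

Let $\varphi:\R\to[0,\infty)$ be convex and nondecreasing. For a positive $C^2$ probability density $g$ and a probability measure $f$, set
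\[
L_g=-\Delta\log g,\qquad J(g)=\int_{\R^n} g\,\varphi(L_g)\dd v,\qquad\mc J(f)=\sup_{\varepsilon>0}J(M_\varepsilon*f).
\]
By Lemma \ref{Jprop} below, $\mc J=J$ on positive $C^2$ densities. We write $f\preceq g$ if $\int\chi\dd f\leq\int\chi\dd g$ for every convex function $\chi$.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}:
\begin{itemize}
\item[(i)] for every such $\varphi$, the function $t\mapsto\mc J(f_t)$ is nonincreasing;
\item[(ii)] if $g_t$ is another solution and $f_0\preceq g_0$, then $f_t\preceq g_t$ for all $t\geq0$.
\end{itemize}
\end{theorem}

Part (ii) compares two solutions of the nonlinear equation. By contrast, the pointwise comparison principle of \cite{GPV} is for the linear equation obtained by freezing one argument of the collision operator.

\subsection{Other collision kernels}
The restriction to Maxwellian molecules in Theorem \ref{thm1}(ii) is necessary.

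\begin{theorem}\label{thm3}
Let $\beta$ satisfy \eqref{beta}. Assume that $\Phi\geq0$ is not almost everywhere constant, and that $|k|^2\Phi(|k|)$ is locally integrable on $\R^n$ and polynomially bounded at infinity. For each $K>0$ there is a Gaussian probability density $f_0$, with $\Delta\log f_0\equiv-K$, that has the following property. Any family of probability measures $f_t$ which starts at $f_0$, and satisfies \eqref{weak} at $t=0$ for all $\chi\in C_c^\infty(\R^n)$, violates \eqref{LY} for all sufficiently small $t>0$.
\end{theorem}

This includes hard spheres and all the usual hard and soft potentials. Theorems \ref{thm1} and \ref{thm3} thus determine which of these kernels propagate the Li--Yau inequality.

\section{Estimates for the gain operator at a fixed angle}

\subsection{Preliminaries}
For probability measures $g$ and $h$, let $Q_\theta(g,h)$ be the law of $v'$ when $(v,v_*)$ has law $g\otimes h$ and $y$ has conditional law $\mu_k$. The law of $v'_*$ is then $Q_\theta(h,g)$, and so
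\begin{equation}\label{WQ}
\iint W_\theta\chi\dd f\dd f=\int\chi\dd\bigl(Q_\theta(f,f)-f\bigr).
\end{equation}
For fixed $v+v_*$ and $|k|$, the measure $\mu_k(\mathrm dy)\dd v\dd v_*$ induces the $O(n)$-invariant measure on the pairs $(k/|k|,\omega)$ that form the angle $\theta$. This measure is symmetric. We may therefore exchange $(v,v_*)$ with $(v',v'_*)$, and for densities we obtain
\begin{equation}\label{strong}
Q_\theta(g,h)(v)=\int_{\R^n}\int g(v')\,h(v'_*)\,\mu_k(\mathrm dy)\dd v_*.
\end{equation}

We also need Bobylev's identity \cite{Bo},
\begin{equation}\label{bob}
\widehat{Q_\theta(g,h)}(\xi)=\int\widehat g(c^2\xi+cs\,\eta)\;\widehat h(s^2\xi-cs\,\eta)\,\mu_\xi(\mathrm d\eta).
\end{equation}
It holds because $v'=c^2v+s^2v_*+cs\,y$, and because $\int e^{-ics\,\xi\cdot y}\mu_k(\mathrm dy)$ depends only on $|\xi|^2|k|^2-(\xi\cdot k)^2$ and is thus symmetric in $\xi$ and $k$. The two frequencies in \eqref{bob} have lengths $c|\xi|$ and $s|\xi|$. Consequently
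\begin{equation}\label{commute}
Q_\theta(M_\varepsilon*g,\,M_\varepsilon*h)=M_\varepsilon*Q_\theta(g,h).
\end{equation}

\subsection{Convexity of collision averages}

\begin{lemma}\label{convex}
If $G:\R^n\times\R^n\to\R$ is convex, then $k\mapsto\int G(k,y)\,\mu_k(\mathrm dy)$ is convex on $\R^n$.
\end{lemma}

\begin{proof}
Every line lies in a two-dimensional linear subspace, so it suffices to prove convexity on such a subspace $\Pi$. Let $j$ be a rotation of $\Pi$ by $\pi/2$, and let $(a,z)$ be uniformly distributed on the unit sphere of $\R\times\Pi^\perp$. For each $k\in\Pi$, the vector $a\,jk+|k|z$ has law $\mu_k$. Since $(a,-z)$ has the same law as $(a,z)$,
\[
\int G(k,y)\,\mu_k(\mathrm dy)=\mathbb E\,\Gamma(k,|k|),\qquad
\Gamma(k,r)=\frac{G(k,a\,jk+rz)+G(k,a\,jk-rz)}2.
\]
For fixed $(a,z)$ the function $\Gamma$ is convex on $\Pi\times\R$ and even in $r$. It is therefore nondecreasing in $r\geq0$. As $|k|$ is convex, so is $\Gamma(k,|k|)$.
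\end{proof}

The next lemma is Montel's criterion for logarithmic convexity \cite{Mo}, stated for measures. Our definition of \eqref{LY} is based on its classical analogue for logarithmic subharmonicity.

\begin{lemma}\label{montel}
A probability measure $f$ satisfies \eqref{H} if and only if the distributional Hessian of $e^{K|v|^2/2-\ell\cdot v}f$ is positive semidefinite for every $\ell\in\R^n$. In particular, the probability measures satisfying \eqref{H} form a convex and weakly closed set.
\end{lemma}

\begin{proof}
The condition is necessary because the exponential of a convex function is convex. Conversely, a distribution with positive semidefinite Hessian is a convex function \cite{Du}. Thus $F=e^{K|v|^2/2}f$ is continuous and nonnegative, and $e^{-\ell\cdot v}F$ is convex for every $\ell$. For $x\neq x'$ this gives
\[
F\Bigl(\frac{x+x'}2\Bigr)\leq\inf_{\tau\in\R}\frac{e^{\tau}F(x)+e^{-\tau}F(x')}2=\sqrt{F(x)F(x')}.
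\]
If $F$ vanished at one point it would vanish identically. Hence $F>0$ and $\log F$ is convex.
\end{proof}

\begin{lemma}\label{gainH}
If $g$ and $h$ satisfy \eqref{H}, then so does $Q_\theta(g,h)$.
\end{lemma}

\begin{proof}
Write $g=e^{U-K|v|^2/2}$ and $h=e^{U_*-K|v|^2/2}$, with $U$ and $U_*$ convex. For fixed $w,\ell\in\R^n$, the function
\[
G_w(k,y)=\exp\bigl(U(w+c^2k+cs\,y)+U_*(w+s^2k-cs\,y)-\ell\cdot(w+k)\bigr)
\]
is convex. By \eqref{strong} and the identity $|v'|^2+|v'_*|^2=|v|^2+|v_*|^2$,
\[
e^{K|v|^2/2-\ell\cdot v}\,Q_\theta(g,h)(v)=\int_{\R^n}e^{-K|w|^2/2}\int G_w(v-w,y)\,\mu_{v-w}(\mathrm dy)\dd w.
\]
By Lemma \ref{convex}, the right-hand side is a convex function of $v$ with values in $(0,\infty]$. It is finite almost everywhere, hence everywhere. Now apply Lemma \ref{montel}.
\end{proof}

\subsection{Averaging over the rotation group}
Let $g$ and $h$ be positive $C^2$ functions on $\R^n$. With $k^+=c^2k+cs\,y$ and $k^-=s^2k-cs\,y$, define
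\begin{align*}
P(k)&=\int g(k^+)\,h(k^-)\,\mu_k(\mathrm dy),\\
Z(k)&=\int\bigl(c^2L_g(k^+)+s^2L_h(k^-)\bigr)\,g(k^+)\,h(k^-)\,\mu_k(\mathrm dy),
\end{align*}
where $L_g=-\Delta\log g$ as before. Alonso and Carneiro \cite{AC} estimated averages of the form $P$ in Lebesgue spaces by integrating over the rotation group. Here we differentiate on the group.

\begin{lemma}\label{laplace}
For every $\ell\in\R^n$ we have $\Delta_\ell P\geq-Z$ in the sense of distributions on $\R^n$.
\end{lemma}

\begin{proof}
Let $E_{ij}$, $i<j$, generate the unit speed rotations of the coordinate planes. For functions $u(r,R)$ on $(0,\infty)\times O(n)$, set
\[
\Omega_{ij}u(r,R)=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}u(r,e^{\tau E_{ij}}R),\qquad
\mc D=\partial_r^2+\frac{n-1}r\,\partial_r+\frac1{r^2}\sum_{i<j}\Omega_{ij}^2.
\]
The operator $\mc D$ commutes with right translations of $O(n)$. On $\R^n$, the sum $\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2$ is the spherical Laplacian. The polar form of $\Delta$ therefore gives, for $\chi\in C^2(\R^n\setminus\{0\})$ and any fixed vector $a\neq0$,
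\begin{equation}\label{conf}
\mc D\bigl[\chi(rRa)\bigr]=|a|^2\,(\Delta\chi)(rRa).
\end{equation}

Let $a^+=c^2e_1+cs\,e_2$ and $a^-=s^2e_1-cs\,e_2$, so that $|a^+|=c$ and $|a^-|=s$. Put
\[
u(r,R)=\log g(rRa^+)+\log h(rRa^-)-\ell\cdot rRe_1 .
\]
Let $\mathrm dS$ be the normalized Haar measure on the stabilizer $O(n-1)$ of $e_1$. If $k=rRe_1$, then $rRSe_2$ has law $\mu_k$, and so
\begin{equation}\label{lift}
e^{-\ell\cdot k}P(k)=\int_{O(n-1)}e^{u(r,RS)}\dd S.
\end{equation}
In particular, $P$ is $C^2$ away from the origin. By the chain rule and \eqref{conf},
\begin{align*}
\mc D(e^u)&=e^u\Bigl(\mc Du+(\partial_ru)^2+\frac1{r^2}\sum_{i<j}(\Omega_{ij}u)^2\Bigr)\\
&\geq e^u\,\mc Du=-e^u\bigl(c^2L_g(rRa^+)+s^2L_h(rRa^-)\bigr).
\end{align*}
Apply $\mc D$ to \eqref{lift}, using \eqref{conf} with $a=e_1$ on the left. This gives $\Delta_\ell P\geq-Z$ on $\R^n\setminus\{0\}$.

For $r\leq1$ the functions $u$, $\partial_ru$ and $r^{-1}\Omega_{ij}u$ are bounded. Hence $P$ and $\nabla P$ are bounded near the origin, as is $Z$. The boundary terms in Green's formula on $\{|k|>\rho\}$ are then $O(\rho^{n-1})$. Letting $\rho\to0$ proves the inequality on $\R^n$.
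\end{proof}

\subsection{The functional $\mc J$}

\begin{lemma}\label{Jprop}
The functional $\mc J$ is convex and weakly lower semicontinuous on probability measures. It agrees with $J$ on positive $C^2$ densities.
\end{lemma}

\begin{proof}
By \eqref{tilt}, $gL_g=\max_\ell(-\Delta_\ell g)$ at each point. For a finite convex combination $g=\sum\lambda_ig_i$ of positive $C^2$ densities, it follows that
\[
L_g\leq\sum_i\frac{\lambda_ig_i}{g}\,L_{g_i}.
\]
Since $\varphi$ is nondecreasing and convex, $g\,\varphi(L_g)\leq\sum\lambda_ig_i\,\varphi(L_{g_i})$. Thus $J$ is convex, and so is $\mc J$.

By Fatou's lemma, $J$ is lower semicontinuous along sequences that converge pointwise, with two derivatives, to a positive limit. If $f_m\to f$ weakly, then $M_\varepsilon*f_m\to M_\varepsilon*f$ in this sense. Hence $\mc J$ is weakly lower semicontinuous.

Now let $f$ be a positive $C^2$ density. Then $M_\varepsilon*f\to f$ in $C^2_{\rm loc}$, so $J(f)\leq\mc J(f)$. For the converse, let $\rho$ be a smooth probability density with compact support. Riemann sums express $\rho*f$ as a $C^2_{\rm loc}$ limit of convex combinations of translates of $f$, so $J(\rho*f)\leq J(f)$. Letting $\rho\to M_\varepsilon$ uniformly with two derivatives gives $J(M_\varepsilon*f)\leq J(f)$.
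\end{proof}

\begin{lemma}\label{gainJ}
For all probability measures $g$ and $h$,
\[
\mc J\bigl(Q_\theta(g,h)\bigr)\leq c^2\mc J(g)+s^2\mc J(h).
\]
\end{lemma}

\begin{proof}
By \eqref{commute}, it suffices to prove the inequality for $J$ when $g$ and $h$ are convolutions of $M_\varepsilon$ with probability measures. In that case $g$, $h$ and $q=Q_\theta(g,h)$ are smooth and positive. The function $gL_g=|\nabla g|^2/g-\Delta g$ is integrable, since $\int|\nabla g|^2/g\leq n/\varepsilon$ by the Cauchy--Schwarz inequality. The same holds for $hL_h$. Therefore
\[
\mc Z(v)=\int_{\R^n}\int\bigl(c^2L_g(v')+s^2L_h(v'_*)\bigr)\,g(v')\,h(v'_*)\,\mu_k(\mathrm dy)\dd v_*
\]
is given by an integrand that is absolutely integrable in $(v,v_*,y)$.

Apply Lemma \ref{laplace} to $g(v_*+\cdot)$ and $h(v_*+\cdot)$, test against a nonnegative $C_c^\infty$ function of $v=v_*+k$, and integrate in $v_*$. By \eqref{strong} and Fubini's theorem, $\Delta_\ell q\geq-\mc Z$ in distributions. Outside one null set this holds pointwise for all rational $\ell$, and hence for all $\ell$. Choosing $\ell=\nabla\log q(v)$ gives $L_q\leq\mc Z/q$ almost everywhere.

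For almost every $v$, the measure $q(v)^{-1}g(v')h(v'_*)\,\mu_k(\mathrm dy)\dd v_*$ has mass one. Monotonicity of $\varphi$ and Jensen's inequality yield
\[
q\,\varphi(L_q)\leq\int_{\R^n}\int\bigl(c^2\varphi(L_g(v'))+s^2\varphi(L_h(v'_*))\bigr)\,g(v')\,h(v'_*)\,\mu_k(\mathrm dy)\dd v_*.
\]
Integrating in $v$ and exchanging $(v,v_*)$ with $(v',v'_*)$, we get $J(q)\leq c^2J(g)+s^2J(h)$.
\end{proof}

\section{Harnack inequalities for the Boltzmann flow}

In this section $\Phi\equiv1$.

\subsection{Invariant sets}
For small $\delta>0$ let
\[
\lambda=\beta(\{\theta>\delta\})\in(0,\infty)\qquad\text{and}\qquad Q^\delta=\frac1\lambda\int_{\theta>\delta}Q_\theta\,\beta(\mathrm d\theta).
\]
The cut-off equation $\partial_tf=\lambda(Q^\delta(f,f)-f)$ is solved by Wild's sum \cite{Wi},
\begin{equation}\label{wild}
f^\delta_t=\sum_{m\geq1}e^{-\lambda t}(1-e^{-\lambda t})^{m-1}F_m,\qquad F_m=\frac1{m-1}\sum_{i=1}^{m-1}Q^\delta(F_i,F_{m-i})\quad(m\geq2),
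\end{equation}
with $F_1=f_0$. Each $F_m$ is a probability measure satisfying \eqref{norm}. The next lemma is the argument of Toscani and Villani \cite{TV}. We include it to cover every kernel allowed by \eqref{beta}.

\begin{lemma}\label{approx}
If $f_t$ is a solution, then $f_t^\delta\to f_t$ weakly as $\delta\to0$, for every $t\geq0$.
\end{lemma}

\begin{proof}
Let $d(t)=\sup_{\xi\neq0}|\xi|^{-2}|\widehat{f_t}(\xi)-\widehat{f_t^\delta}(\xi)|$. By \eqref{norm}, $d(t)\leq nT$. Take $\chi=e^{-i\xi\cdot v}$ in \eqref{weak}. By \eqref{taylor}, the angles $\theta\leq\delta$ contribute at most $\eta_\delta|\xi|^2$ in modulus, where
\[
\eta_\delta=2nT\int_{\theta\leq\delta}s^2\,\beta(\mathrm d\theta)\longrightarrow0\qquad\text{as }\delta\to0.
\]
By \eqref{bob}, the Fourier transforms of $Q^\delta(f_t,f_t)$ and $Q^\delta(f^\delta_t,f^\delta_t)$ differ by at most $(c^2+s^2)\,d(t)|\xi|^2=d(t)|\xi|^2$. Duhamel's formula and \eqref{WQ} now give
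\[
e^{\lambda t}d(t)\leq\int_0^te^{\lambda\tau}\bigl(\lambda\,d(\tau)+\eta_\delta\bigr)\dd\tau .
\]
Gronwall's lemma yields $d(t)\leq\eta_\delta t$, and L\'evy's continuity theorem finishes the proof.
\end{proof}

\begin{lemma}\label{invariant}
Let $\mc K$ be a convex, weakly closed set of probability measures such that $Q_\theta(g,h)\in\mc K$ for all $g,h\in\mc K$ and all $\theta$. If $f_t$ is a solution and $f_0\in\mc K$, then $f_t\in\mc K$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The map $\theta\mapsto Q_\theta(g,h)$ is weakly continuous. Hence $Q^\delta(g,h)$ is a weak limit of finite convex combinations of the measures $Q_\theta(g,h)$, and it lies in $\mc K$ when $g$ and $h$ do. By induction every $F_m$ lies in $\mc K$, and therefore so does $f_t^\delta$. Now apply Lemma \ref{approx}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm2}]
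By Lemmas \ref{Jprop} and \ref{gainJ}, every sublevel set of $\mc J$ satisfies the hypotheses of Lemma \ref{invariant}. Restarting the solution at an arbitrary time proves (i).

For (ii), it is enough to test the order with convex Lipschitz functions $\chi$, since every convex function is an increasing limit of these. We have
\[
v'=v_*+c^2k+cs\,y=v-s^2k+cs\,y.
\]
Lemma \ref{convex} therefore shows that $\int\chi(v')\,\mu_k(\mathrm dy)$ is convex in $v$ for fixed $v_*$, and convex in $v_*$ for fixed $v$. It also has at most linear growth. Thus $Q_\theta$ is monotone for $\preceq$ in each argument, and \eqref{wild} gives $f_t^\delta\preceq g_t^\delta$ by induction. The second moments do not depend on $\delta$, so Lemma \ref{approx} allows us to pass to the limit in the integrals of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) follows from Lemmas \ref{montel}, \ref{gainH} and \ref{invariant}.

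For (ii), note that $\Delta_\ell f+Kf$ is a tempered distribution and that $\Delta_\ell$ commutes with convolution. Hence $f$ satisfies \eqref{LY} if and only if $M_\varepsilon*f$ does for every $\varepsilon>0$. By \eqref{tilt}, this is equivalent to $\mc J(f)=0$ for the choice $\varphi(x)=(x-K)_+$. The claim now follows from Theorem \ref{thm2}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $f=f_t$. By \eqref{H}, $\log f$ is locally Lipschitz. At each point $w$ of differentiability,
\begin{equation}\label{support}
\log f(v)\geq\log f(w)+\nabla\log f(w)\cdot(v-w)-\frac K2|v-w|^2\qquad\text{for all }v.
\end{equation}
Exponentiating and integrating in $v$ gives
\[
1\geq f(w)\,(2\pi/K)^{n/2}\exp\bigl(|\nabla\log f(w)|^2/2K\bigr),
\]
which is \eqref{c1}.

In particular $f$ is bounded. It has finite energy, so $f\log f$ is integrable, and then \eqref{c1} shows that $f|\nabla\log f|^2$ is integrable. By the Cauchy--Schwarz inequality, so is $(1+|w|)|\nabla f|$. We may thus integrate by parts to get $\int\nabla f(w)\cdot(v-w)\dd w=n$. Integrating \eqref{support} against $f(w)\dd w$ gives
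\[
\log f(v)\geq\int f\log f\dd w+n-\frac K2\bigl(|v|^2+nT\bigr).
\]
Since $\int f\log f\geq\int M_T\log M_T=-\frac n2\log(2\pi eT)$, we obtain \eqref{c2}. Combining \eqref{c1} and \eqref{c2} gives \eqref{c3}. Equality for $M_{1/K}$ follows by substitution.
\end{proof}

\section{Failure of the Li--Yau inequality for other kernels}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $M=M_{n/K}$ and $p(v)=v_1v_2$. For small $\epsilon$ of either sign, let $f_0$ be the probability density proportional to $Me^{\epsilon p}$. Since $p$ is harmonic, $\Delta\log f_0\equiv-K$. For a nonnegative $\psi\in C_c^\infty(\R^n)$ put
\[
\chi_\epsilon=\frac{\Delta\psi}{Me^{\epsilon p}},\qquad\text{so that}\qquad\int\chi_\epsilon\dd f_0=0 .
\]
If a probability measure $f$ satisfies \eqref{LY}, then $(M_\tau*f)/f_0$ has a subharmonic logarithm, and so it is subharmonic. Letting $\tau\to0$ gives $\int\chi_\epsilon\dd f\geq0$. By \eqref{weak} at $t=0$, it therefore suffices to find $\psi$ and $\epsilon$ such that
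\[
I(\epsilon)=\iint\Phi(|k|)\,M(v)M(v_*)\,e^{\epsilon(p(v)+p(v_*))}\,W\chi_\epsilon\dd v\dd v_*<0.
\]

The weight $\Phi(|k|)M(v)M(v_*)$ depends only on $v+v_*$ and $|k|$. With these fixed, the symmetry used for \eqref{strong} shows that $W\chi_\epsilon$ has mean zero over the direction of $k$. We may thus subtract $1$ from the exponential in $I(\epsilon)$. Dominated convergence, justified by \eqref{taylor}, and the same symmetry give
\begin{align*}
\lim_{\epsilon\to0}\frac{I(\epsilon)}\epsilon
&=\iint\Phi(|k|)\,M(v)M(v_*)\bigl(p(v)+p(v_*)\bigr)\,W\chi_0\dd v\dd v_*\\
&=\iint\Phi(|k|)\,M(v)M(v_*)\bigl(\chi_0(v)+\chi_0(v_*)\bigr)\,Wp\dd v\dd v_*.
\end{align*}
We have $p(v)+p(v_*)=\frac12p(v+v_*)+\frac12p(k)$. Since $p$ is a traceless quadratic form, we also have $\int p(y)\,\mu_k(\mathrm dy)=-p(k)/(n-1)$. Using $v'-v'_*=k\cos\theta+y\sin\theta$, we find
\[
Wp=-\kappa\,p(k),\qquad\kappa=\frac n{4(n-1)}\int\sin^2\theta\ \beta(\mathrm d\theta)>0 .
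\]
With $\Psi(k)=\Phi(|k|)\,p(k)$, which is a tempered distribution, it follows that
\begin{equation}\label{limit}
\lim_{\epsilon\to0}\frac{I(\epsilon)}\epsilon=-2\kappa\int_{\R^n}\psi\;\Delta(M*\Psi)\dd v .
\end{equation}

Suppose that $\Delta(M*\Psi)\equiv0$. Since $\widehat M$ never vanishes, $\Delta\Psi=0$ on $\R^n$. Now $\Psi$ is the product of the radial function $r^2\Phi(r)$ and a spherical harmonic of degree two. Harmonicity forces this radial function to be a linear combination of $r^2$ and $r^{-n}$, and smoothness at the origin excludes $r^{-n}$. Then $\Phi$ is almost everywhere constant, contrary to our hypothesis.

Hence the smooth function $\Delta(M*\Psi)$ is not identically zero, and we can choose $\psi\geq0$ so that the limit \eqref{limit} is nonzero. Then $I(\epsilon)<0$ for all small $\epsilon$ of the appropriate sign.
\end{proof}

\end{document}
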